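# A short proof of speed-limited dynamic optimality in external memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Farach-Colton and Kuszmaul showed that an online dictionary can be $O(1/\delta)$-competitive with every $B^{3\delta}$-speed-limited buffered propagation tree, given a cache $B^{3\delta}$ times larger. We give a short, self-contained proof with a simpler deterministic dictionary. It never searches for the adversary's pivots and never rebuilds in order to adapt. The analysis is a direct charging argument.

## 1. Introduction

A buffered propagation tree is a $B^\varepsilon$-tree whose pivots and fanouts may vary from node to node and over time. Bender, Farach-Colton and Kuszmaul [3] introduced these trees as a benchmark for dynamic optimality in external memory. Their main result [3, Theorem 1] is that their Jεllo tree is $O(1/\delta)$-competitive with any such tree that pays a factor $B^{3\delta}$ extra for restructuring and has a cache $B^{3\delta}$ times smaller. I know of no other proof of this guarantee. (Mathieu et al. [6] study competitive write optimization against a different benchmark, merge policies.)

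Each supernode of the Jεllo tree learns the adversary's pivot and the best fanout on each side of it. The argument outlined in [3, §3] uses:

- fanout-convergent trees, which are repeatedly rebuilt;
- a binary search for a moving optimal shortcut, run in geometrically growing phases;
- a modified search to handle splitting leaves;
- a second layer of micro-supernodes, so that the two learning processes can run together;
- an auxiliary "re-shortcutted cost" to reconcile their time scales.

The details are deferred there to an extended version, which I have not seen.

**What is new.** We obtain the same guarantee with none of these components. Our tree has fanout $F=B^{\Theta(\delta)}$ and follows three rules.

1. **Each child chooses its own fanout.** A node keeps buffer trees of all $\log F$ power-of-two fanouts side by side. Distributing a block of messages among them costs $O(\log F)$ I/Os, which the adversary pays anyway. A child that has seen $q$ queries since its last full block of messages uses fanout about $q$.
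2. **Siblings pay in threes.** A child starts paying for a larger fanout only together with two siblings. The adversary's pivot cuts at most one of the three, so we can charge another one without locating the pivot.
3. **Queries push pending messages down their path.** Every node then sees its operations in their original order, so our own buffering delays drop out of the analysis.

From [3] I keep three ideas: nodes of fanout $B^{\Theta(\delta)}$, shortcuts for selected children, and comparison with the adversary at a slightly larger scale. The skeleton is a weight-balanced B-tree [2], and the buffering is standard [1, 4, 5]. Rule 2 resembles the cancellation step of Misra and Gries [7]. No result from these papers is used as a black box.

## 2. Model and theorem

An I/O transfers a block of $B$ words, and logarithms are binary. The dictionary starts empty. It receives queries, inserts of new keys, and updates of existing keys. Inserts and updates are *messages* of $O(1)$ words. Let $n$ be the current number of keys and $N$ the final number. The *size* of a node is the number of keys inserted so far in its key range.

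Fix $\delta\in(0,1)$ and put $K=B^{3\delta}$. The **adversary** is an offline search tree of the following kind [3, §2].

- Every node has a *target* $s$ and size in $[s,\gamma s]$, where $\gamma$ is a constant. The initial leaf may be smaller. Leaves have target $B/2$.
- The children of a node with target $s$ share a target $s/f$, where $2\le f\le B$. The node has a buffer of $B/f$ messages for each child.
- Each message enters at the root and travels to its leaf by buffer flushes. Overflows are resolved before the next operation or rebuild, so at those times each node holds $O(B)$ messages.
- Nodes with target above a threshold $\tau$ are cached. A query costs the number of uncached nodes on its path. Flushing $r$ messages to an uncached child costs $rf/B$, up to a constant factor.
- Splitting a node into two with the same target is free, as is adding a new root.
- A *rebuild* replaces any set of nodes by another, leaving the other nodes' ranges and targets unchanged. It costs $K$ per node removed or created.

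Two points of [3] need to be made explicit.

*The threshold.* In [3], $\tau=n/C$ for a cache parameter $C\ge1$. It is assumed that at most a constant fraction of the levels is cached, that is, $n/C\ge n^\varepsilon$ for a constant $\varepsilon\in(0,1)$. This cannot hold while the tree is tiny, so we put $\tau=\max\{n/C,\,n^\varepsilon\}$. This equals $n/C$ whenever the assumption holds.

*Displaced messages.* In [3] messages descend by flushes, and their placement after a rebuild is not specified. We let a rebuild put the messages of removed nodes anywhere on their search paths, provided none descends by more than a factor $2^{B^\delta}$ in target. This is far more than a flush can do, and it is no restriction at all when $\log N\le B^\delta$.

**Theorem** (the guarantee of [3, Theorem 1]). *Suppose $B=\Omega(\log N)$ and $B$ is sufficiently large as a function of $1/\delta$. There is a deterministic online dictionary, using at most $KC$ blocks of cache, whose total I/O cost $\alpha$ satisfies*
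$$\alpha=O(\beta/\delta)$$
*on every operation sequence, where $\beta$ is the cost of any adversary.*

As in that theorem, deletions are not included. Hidden constants depend only on the constants of the model.

Throughout, put
$$h=\lfloor(\delta/2)\log B\rfloor,\qquad F=2^h,\qquad S_i=2BF^i,\qquad c_j=2^jh/j .$$
Since $B$ is large, $F$ exceeds any fixed constant, and
$$F^2\le B^\delta\le4F^2,\qquad F^6\le K,\qquad \log B\le4h/\delta\le F.$$
For $j\ge2$ we have $c_{j+1}/c_j\ge4/3$. Hence
$$c_2+\dots+c_J\le4c_J\le4F\qquad(2\le J\le h).\tag{1}$$

## 3. The dictionary

### Rules

We first describe the tree as if every operation walked from the root to its leaf immediately. Leaves are at level 0. Each node divides the operations reaching it into **phases**. A phase ends with its $B$-th message, and the next phase begins at once.

**Splitting.** A level-$i$ node splits if its size is at least $4S_i$ when a phase ends. Splits are done bottom-up, adding a new root if needed. A leaf splits at its median, and an internal node at the child boundary nearest its median.

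By induction, level-$i$ sizes stay below $4S_i+B<5S_i$. In particular the children of a level-$i$ node have size below $S_i$, so both halves of a split have size in $[S_i,4S_i)$. Thus:

- non-root level-$i$ nodes have size in $[S_i,5S_i)$;
- only $O(N/S_i)$ of them ever exist;
- every node has at most $5F$ children.

**Classes.** A node that has seen $q$ queries in its current phase has *class*
$$j=\min\{h,\lfloor\log(q+2)\rfloor\}.$$
The part of a phase spent in one class is a *stage*.

**Triples.** On entering a class $j\ge2$, a node becomes *direct* for that stage. Whenever three siblings of the same class $j$ are direct, all three are *demoted*: they stop being direct for the rest of their stages. Their three current phases form a **$j$-triple**, of *weight* $c_j$.

A phase belongs to at most one $j$-triple for each $j$. A node has at most $2h$ direct children.

### Storage

A leaf stores its records in $O(1)$ blocks. An internal node $x$ uses $O(F)$ blocks, which hold:

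- a *header* of $O(1)$ blocks, with the ranges, addresses, sizes, counters and statuses of its children;
- an *inbox* for $B$ messages;
- $5F$ *bins* for $B$ messages each, one assigned to each child;
- for each $j=1,\dots,h$, a *funnel*: a fixed $2^j$-ary tree of depth $O(h/j)$ whose leaves are the bins and whose other vertices are buffers.

To process a message, $x$ updates the counters of the relevant child and adds the message to its inbox. A full inbox is emptied. Messages for a direct child go to its bin, and messages for any other child go to the root of the funnel for its class. This takes $O(h)$ I/Os.

Whenever a funnel buffer holds at least $B$ messages, $B$ of them move one step toward their bins. This takes $O(2^j)$ I/Os in funnel $j$.

To **drain** a child $y$, node $x$ removes $y$'s messages from the inbox and from $y$'s bin. Unless $y$ is direct, it also removes them from $y$'s path in the funnel for its class. Then $y$ processes these messages in order of issue.

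We drain $y$ at the end of each of its phases, before any split of $y$. We also drain it before each query enters it. So $x$ never holds more than $B$ messages for $y$, and it holds none when $y$ splits or changes class. In particular, changing class moves no data.

Every node therefore processes the same operations in the same order as in the immediate execution, and it is up to date whenever it is queried or split. Queries are answered correctly at the leaves. The phases, triples and splits are exactly those of the immediate execution, and **we date all of them by that execution**.

To split an internal node, move all its messages into their bins and divide the bins between the halves. The children keep their counters and statuses. This takes $O(Fh)$ I/Os. Splitting a leaf takes $O(1)$.

### Cache

Level $i$ is **active** once $\tau\ge S_{i+4}$. We cache all inactive levels, and we cache the leaves until level 1 becomes active. The root's level is never active, since $\tau\le n$. A cached child is drained after every message, which is free.

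An inactive level has at most $\max\{1,n/S_i\}\le CF^4$ nodes, and these counts decrease geometrically up the tree. Cached leaves number at most $CF^5$. So we use $O(CF^5)\le KC$ blocks.

If level 1 never becomes active, then $\alpha=0$. Assume from now on that it does. Since $\tau(Fn)\le F\tau(n)$,
$$\text{level 0 becomes active when } n\le 2N/F.\tag{2}$$

### Cost

Let $Q$ count the pairs (query, level active when it is issued). Let $W$ count the same pairs for messages. By (2), $W\ge N/2$.

A phase is *counted* if its level is active at some time during it. Let $T$ be the total weight of the triples that contain a counted phase.

**Lemma 1.** $\alpha=O(Q+hW/B+T)$.

*Proof.* Splits and evictions from the cache cost $O(hN/B)$ in total.

Share the cost of each inbox emptying and each funnel step equally among the $B$ messages moved. Attribute to a phase of $y$ the shares of its messages in $y$'s parent, and the cost of its drains. A drain costs $O(1)$ I/Os, including opening $y$ and later reopening the parent, plus the length of the funnel path if that is read. Before a level becomes active, this work is free and nothing is delayed at or above that level. So only counted phases, and queries issued after activation, incur cost.

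Apart from the funnels, a phase costs $O(h)$ plus $O(1)$ per query. The funnel path in its last drain adds $O(h)$.

Funnels are used only in class-1 stages and in demoted stages. In such a stage of class $j$, at most $B$ messages take $O(h/j)$ steps each, at $O(2^j/B)$ per step. This costs $O(c_j)$. If $j<h$, the stage has at most $2^j$ queries, and their funnel paths cost $O(c_j)$ in total. If $j=h$, each path costs $O(1)$.

Since $c_1=2h$, the cost is $O(Q+T)$ plus $O(h)$ per counted phase. At level $i$, only $O(N/S_i)$ phases are in progress at activation or at the end. Every other counted phase contributes $B$ to $W$. So there are $O((W+N)/B)$ counted phases. Finally, $N\le2W$. ∎

## 4. What the adversary pays

Call a quantity **affordable** if it is $O(\beta/\delta)$. Let $\rho$ be the number of nodes that the adversary removes or creates in rebuilds. Then $F^6\rho\le\beta$.

We compare our level $i$ with the *window* of targets $(S_{i+2},S_{i+3}]$. An **$i$-node** is an adversary node whose target lies in this window. When level $i$ is active, $i$-nodes are uncached, and the adversary's root has target at least $n/\gamma>S_{i+3}$.

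Let $p_i(k)$ be one plus the number of $i$-nodes on the search path of key $k$. A rebuild **$i$-hits** a key or interval if it removes or creates an $i$-node whose range meets it. While level $i$ is active, $p_i(k)$ changes only when $k$ is $i$-hit. In particular, free splits do not change it.

**Fact A.** *At an active level $i$, the function $p_i$ is constant on the range of each child of a level-$(i+1)$ node $x$, with at most one exception.*

Indeed, the lowest adversary nodes with target above $S_{i+2}$ partition the key space, and $p_i$ is constant on each of their ranges. Each has larger size than $x$. So $x$ meets at most two of them, and at most one child of $x$ meets both.

**Fact B.** *Let an interval contain at most $r$ keys, and let $a<b$. The adversary nodes that meet it and have targets in $(a,b]$ hold $O(B(r/a+\log(2b/a)))$ messages.*

Indeed, nodes with targets in $(s,2s]$ have disjoint ranges, so at most $r/s+2$ of them meet the interval. Sum over $s=a,2a,4a,\dots$.

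### Prices

Each operation gets a **price** at every level $i$ that is active when it is issued.

- A query for $k$ has price $p_i(k)$.
- A message starts with price 0. Suppose it is flushed from target $s$ to target $s/f$, and $(s/f,s]$ meets window $i$ in an interval $(a,b]$. Then its price at level $i$ increases by $(b/a-1)/B$.

**Lemma 2.** *The sum of all prices is affordable.*

*Proof.* A flush that increases a price goes to an uncached child, so it costs $f/B$ per message. Its ratios $b/a$ are at least 1 and have product at most $f$. Hence $\sum(b/a-1)\le f$.

Suppose a query costs $d$ while $A\ge1$ levels are active. Its prices sum to at most $A+d$. Targets on its path start at $B/2$, grow by a factor of at most $B$ per step, and exceed $S_{A+2}$ within $d$ steps. So $B^d\ge F^A$, which gives $A\le4d/\delta$. ∎

### Delayed messages

The adversary may rebuild while a message is on its way down. Say that a message **waits above $g$** from its issue until it first sits in a node with target at most $S_g$. If the root is such a node at issue, the message does not wait.

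Put $G=F^2$. Consider a message issued while level $i$ is active. Its *crossing* of level $i$ starts when it stops waiting above $i+2G$, and ends when it stops waiting above $i+2$. At level $i$, the message is

- **lost** if it never completes the crossing, or if during the crossing a rebuild $i$-hits its key or removes the node holding it;
- **stale** if its key is $i$-hit while it waits above $i+2G$.

Stale messages can exist only when $N>F^{2G}$.

**Lemma 3.**

(a) *A message that is not lost at level $i$ has price there at least*
$$p\,(F^{1/p}-1)/B\ \ge\ h/(2B),$$
*where $p$ is the value of $p_i$ at its key during the crossing. If the message is not stale either, $p$ is also the value at its issue.*

(b) *The number $L$ of pairs (message, level at which it is lost) is $O(F^3B\rho+N/F^2)$.*

*Proof.* (a) The crossing starts either at the root or just after a descent from a target above $S_{i+2G}$. One flush or rebuild descends by a factor of at most $2^{B^\delta}\le F^{2G-3}$. So in both cases the crossing starts at a target above $S_{i+3}$.

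The message then passes the whole window by flushes. The $p-1$ targets in the window cut it into $p$ pieces whose ratios have product $F$. The first bound follows from the AM–GM inequality. The second follows from $p(F^{1/p}-1)\ge\ln F$. The last claim holds because $p_i$ changes only through $i$-hits.

(b) Charge a lost pair to the first rebuild that makes it lost, if there is one. Just before that rebuild, the message sits in a node with target in $(S_{i+2},S_{i+2G}]$.

A removed node holds $O(B)$ messages, and its target lies in this interval for at most $2G$ values of $i$. So losses by removal number $O(GB)$ per node.

A removed or created $i$-node has size at most $\gamma S_{i+3}$. By Fact B, it hits $O(B(F+Gh))=O(F^3B)$ messages in that interval of targets.

In every remaining lost pair, the message ends in a node with target above $S_{i+2}$. By Fact B there are $O(BN/S_{i+2})$ such messages. Summing over the active levels gives $O(N/F^2)$. ∎

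Every query price is at least 1, so $Q$ is affordable. By Lemmas 2 and 3(a), so is $h(W-L)/B$. By Lemma 3(b) and $N\le2W$, we have $L\le O(F^3B\rho)+W/2$. Therefore
$$Q,\quad hW/B,\quad N/B\quad\text{and}\quad F^4\rho\quad\text{are affordable.}\tag{3}$$
By Lemma 1, it remains to show that $T$ is affordable.

## 5. Paying for the triples

The **witnesses** of a counted phase are the last $B$ messages issued in its range up to its end. For a finished phase these are its own messages. An unfinished phase lasts to the end of the execution. It also has $B$ witnesses, because its range contains at least $2B$ keys.

The **span** of a counted phase is the shortest time interval containing the phase and the issue times of its witnesses. At each level $i$ we have two properties.

- **(P1)** A given key and time lie in the range and span of at most two phases, one finished and one unfinished.
- **(P2)** Throughout its span, a phase's range contains at least $S_i-B\ge S_i/2$ keys.

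A counted level-$i$ phase is **spoiled** if

1. its span starts before level $i$ becomes active, or
2. its range is $i$-hit during its span, or
3. at least $B/2$ of its witnesses are lost at level $i$.

**Lemma 4.** *The triples containing a spoiled phase have affordable total weight.*

*Proof.* A span of the first kind contains the moment of activation. By (P1) and (P2), level $i$ has $O(n_i/S_i)$ such spans, where $n_i$ is the number of keys at that moment. Using (2) for $i=0$ and $n_i\le N$ for $i\ge1$, the total is $O(N/(FB))$.

By the same two properties, a removed or created $i$-node spoils $O(S_{i+3}/S_i)=O(F^3)$ phases in the second way. By (P1), at most $4L/B$ phases are spoiled in the third way.

So there are $O(F^3\rho+N/(FB))$ spoiled phases. By (1), each lies in triples of total weight at most $4F$. Now apply (3). ∎

Every other triple contributing to $T$ contains an unspoiled counted phase. It is therefore formed after activation, and all three of its phases are counted and unspoiled.

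Call an unspoiled phase **stale** if at least $B/4$ of its witnesses are stale at its level. Call one of the remaining triples *stale* if at least two of its phases are stale, and *fresh* otherwise.

**Lemma 5.** *The fresh triples have affordable total weight.*

*Proof.* Consider a fresh triple at level $i$, at the moment it is formed. At most one of its phases is stale. By Fact A, at most one has a range on which $p_i$ is not constant. Charge the triple to a phase $\sigma$ with neither defect.

Since $\sigma$ is unspoiled, $p_i$ has a single value $p$ on its whole range throughout its span. At least $B/4$ of its witnesses are neither lost nor stale. Suppose $\sigma$ has $q$ queries. By Lemma 3(a), the level-$i$ prices of its queries and witnesses sum to at least
$$V=qp+\tfrac14\,p\,(2^{h/p}-1).$$

Let $J\ge2$ be the last class of $\sigma$, so that $q\ge2^J-2\ge2^{J-1}$. There are two cases.

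- If $p\ge h/J$, then $V\ge qp\ge c_J/2$.
- If $p<h/J$, then $V\ge\tfrac14h(2^J-1)/J\ge c_J/8$, because $(2^u-1)/u$ increases with $u$.

By (1), the triples charged to $\sigma$ weigh at most $4c_J\le32V$ in total. By (P1), each price is used by at most two phases. Lemma 2 finishes the proof. ∎

If $N\le F^{2G}$, nothing is stale and **the theorem is proved**. This covers every $\delta\ge\log\log N/\log B$.

## 6. Very tall trees

Now let $N>F^{2G}$. The adversary may hold many messages far above a window. We show that these messages are too few to branch at many levels of our tree. This is the only place where we use $\tau\ge n^\varepsilon$ and $B=\Omega(\log N)$.

**Lemma 6.** *For each $j$, there are $O(F^3\rho+hW/(FB))$ stale $j$-triples.*

*Proof.* When $n\ge F^G$, the number of active levels is at least
$$\log_F(n^\varepsilon/2B)-4\ \ge\ (\varepsilon/2)\log_Fn.$$
Applying this to the last $N/2$ inserts gives
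$$N\log N=O(hW),\qquad\text{and hence}\qquad FN=O(W).\tag{4}$$

Call the positive multiples of $G$ *gates*. A message waits above a gate $g$ only if $n\ge F^g$ at its issue. It therefore waits above at most $(\log_F n)/G$ gates, and so
$$\text{there are }O(W/G)\text{ pairs (message, gate above which it waits).}\tag{5}$$

**Step 1: two siblings have witnesses waiting at the same time.** Take a stale $j$-triple at level $i$, formed at time $t$ under the parent $x$. Let $\sigma$ and $\sigma'$ be two of its stale phases.

These phases are unspoiled, so any hit that makes one of their witnesses stale occurs after that witness's phase ends. In particular, both phases are finished. Say $\sigma'$ ends later, at time $t'$.

Discard the triple if, between $t$ and $t'$, the node $x$ splits or its range is $i$-hit. At the first such event, $\sigma'$ is the current phase of a child of $x$. A phase lies in at most one $j$-triple, so a split of an internal node causes $O(F)$ discards. A removed or created $i$-node meets $O(F^2)$ nodes of level $i+1$, so it causes $O(F^3)$ discards. The total is $O(N/B+F^3\rho)$, which is within the claimed bound by (4).

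For a triple that is kept, the hits that make the witnesses of $\sigma$ and $\sigma'$ stale all occur after $t'$. Let $g$ be the gate with $i+G\le g<i+2G$. At time $t'$, all stale witnesses of both phases are waiting above $i+2G$, and hence above $g$. This also forces $n>S_g$, so $x$ has a non-root ancestor at level $g-1$.

**Step 2: cut time into chunks with few waiting messages.** Fix a gate $g$ and a non-root node $X$ of our tree at level $g-1$. Its size is below $S_g$. By Fact B, at most $D=O(B\log N)$ messages in its range wait above $g$ at any one time.

Cut the lifetime of $X$ into *chunks*. End a chunk when either

- $D$ new messages in $X$'s range have begun waiting above $g$, or
- a descendant of $X$ at level at least $\max\{2,g-2G\}$ splits.

For each chunk, let $P$ be the set of messages in $X$'s range that wait above $g$ at some time in the chunk. Then $|P|\le2D$.

Now sum over all $g$ and $X$. By (5), $O(W/(GD))$ chunks end for the first reason. The other chunks end at a split or at the end of the execution, and they number
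$$\sum_{\text{gates }g}O\big(N/S_{\max\{2,\,g-2G\}}\big)=O(N/S_2).$$
Therefore, by (4),
$$\sum_{\text{chunks}}|P|=O\big(W/G+N\log N/F^2\big)=O(hW/F^2).\tag{6}$$

**Step 3: charge the smaller side.** Assign each kept triple to the chunk containing $t'$, for its gate $g$ and the level-$(g-1)$ ancestor $X$ of $x$. The stale witnesses of $\sigma$ and $\sigma'$ lie in this chunk's set $P$.

Of these two phases, choose one whose range contains no more members of $P$ than the other's. Charge $4/B$ to each of its stale witnesses, for a total of at least 1.

A message is charged at most once per level, since it witnesses only one finished phase there. Within a chunk, the nodes under $X$ at levels at least $\max\{2,g-2G\}$ do not change. If a message is charged in the chunk at a level $i\ge2$, then its level-$i$ node lies inside the chosen range. That node therefore contains at most half as many members of $P$ as its parent $x$.

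Hence each member of $P$ is charged at most $2+\log|P|=O(\log B)=O(F)$ times in the chunk. By (6), the number of kept triples is $O(F/B)\cdot O(hW/F^2)=O(hW/(FB))$. ∎

By Lemma 6 and (1), the stale triples weigh $O(F^4\rho+hW/B)$ in total, which is affordable by (3). Together with Lemmas 4 and 5, this shows that $T$ is affordable. Lemma 1 and (3) now give $\alpha=O(\beta/\delta)$, proving the theorem. ∎

## References

1. L. Arge. The buffer tree: a new technique for optimal I/O-algorithms. *WADS* 1995, 334–345.
2. L. Arge and J. S. Vitter. Optimal external memory interval management. *SIAM Journal on Computing* 32(6), 2003, 1488–1508.
3. M. A. Bender, M. Farach-Colton and W. Kuszmaul. What does dynamic optimality mean in external memory? *ITCS* 2022, Article 18. arXiv:2201.01742.
4. G. S. Brodal and R. Fagerberg. Lower bounds for external memory dictionaries. *SODA* 2003, 546–554.
5. A. L. Buchsbaum, M. H. Goldwasser, S. Venkatasubramanian and J. R. Westbrook. On external memory graph traversal. *SODA* 2000, 859–860.
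6. C. Mathieu, R. Rajaraman, N. E. Young and A. Yousefi. Competitive data-structure dynamization. arXiv:2011.02615.
7. J. Misra and D. Gries. Finding repeated elements. *Science of Computer Programming* 2(2), 1982, 143–152.
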